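\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ex}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\Gnd}{\mathcal G_{n,d}}
\newcommand{\Pnd}{\mathcal P_{n,d}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tdom}{tdom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}

\title{On the domatic number of random $d$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_k$ be the least $d$ for which a uniformly random map from a $d$-set to a
$k$-set is onto with probability greater than $1/k$. We prove that if $k$ is large
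and $d_k<d\le d_{k+1}-3$, then the domatic number and the total domatic number of a
random $d$-regular graph are asymptotically almost surely both equal to $k$. These
degrees have density $1$. For every other large $d$, each parameter is confined to two
explicit consecutive values. Previously the parameters were known only up to a factor
$1+o(1)$ as $d\to\infty$. The proof combines small subgraph conditioning with an
entropy inequality for pairs of colourings, which holds up to a superpolynomially
small distance from the first moment bound.
\end{abstract}

\section{Introduction}

The \emph{domatic number} $\dom(G)$ of a graph $G$, introduced by Cockayne and
Hedetniemi~\cite{CH}, is the largest number of dominating sets into which $V(G)$ can be
partitioned. Equivalently, it is the largest $k$ for which the vertices can be
$k$-coloured so that every closed neighbourhood contains all the colours. Using open
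neighbourhoods gives the \emph{total domatic number} $\tdom(G)\le\dom(G)$ of Cockayne,
Dawes and Hedetniemi~\cite{CDH}, and the colourings are then called \emph{coupon
colourings}. Zelinka~\cite{Ze} showed that large minimum degree does not force
$\dom(G)>2$. Regular graphs behave differently. Yuster~\cite{Yu} proved that
$\dom(G)\ge(\frac12-o(1))d/\log d$ for every $d$-regular $G$, and Feige,
Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} obtained $(1-o(1))d/\log d$.

Let $\Gnd$ be the uniformly random $d$-regular graph on $n$ vertices. Throughout, $d$
is fixed and $n\to\infty$ with $dn$ even, and \emph{a.a.s.}\ means with probability
tending to $1$. Dankelmann and Calkin~\cite{DC} proved that a.a.s.\ $\dom(\Gnd)\le d$,
and that the domatic number of a random cubic graph is a.a.s.\ $3$. For large $d$,
Chen, Kim, Tait and Verstra\"ete~\cite{CKTV} proved that a.a.s.\
$\tdom(\Gnd)=(1+o_d(1))d/\log d$, and the same estimate holds for $\dom(\Gnd)$. To our
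knowledge nothing sharper has been published. By comparison, Achlioptas and
Moore~\cite{AM} confined the chromatic number of $\Gnd$ to three explicit values, and
Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} reduced this to two.

Here we find both domatic numbers exactly for almost all $d$, and to within two values
for all large $d$. With $S(d,k)$ the Stirling number of the second kind, put
\[
\theta(d,k)=\frac{k!\,S(d,k)}{k^d},\qquad d_k=\min\{d:\ k\,\theta(d,k)>1\}.
\]
Thus $\theta(d,k)$ is the probability that a random map $[d]\to[k]$ is onto.

\begin{thm}\label{thm:main}
There are absolute constants $k_0$ and $c_0>0$ such that the following hold a.a.s.\
whenever $k\ge k_0$.
\begin{description}
\item[(a)] If $d_k<d\le d_{k+1}-3$, then $\dom(\Gnd)=\tdom(\Gnd)=k$.
\item[(b)] If $d\in\{d_{k+1}-2,\,d_{k+1}-1\}$, then $\tdom(\Gnd)=k$ and
$\dom(\Gnd)\in\{k,k+1\}$.
\item[(c)] If $d=d_k$, then both parameters lie in $\{k-1,k\}$, and both equal $k$ if
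\begin{equation}\label{eq:slack}
\log\big(k\,\theta(d,k)\big)\ge \exp(-c_0\log^2k).
\end{equation}
\end{description}
\end{thm}

We shall see that $d_{k+1}-d_k\sim\log k$. So part (a) covers all but a fraction
$O(1/\log D)$ of the degrees up to $D$, and in it $k=d/(\log d-2\log\log d+o(1))$. The
theorem says nothing about small $d$, and we have not tried to compute $k_0$.

For the lower bound we use the small subgraph conditioning method of Robinson and
Wormald~\cite{RW}, applied to a count of balanced colourings as in~\cite{KPW}. The
second moment leads to an optimisation problem. For proper colourings this is solved by
the inequality of Achlioptas and Naor~\cite{AN} for doubly stochastic matrices. Our
constraints involve whole neighbourhoods, so a different inequality is needed, and most
of the work goes into proving it. We take from~\cite{AN} the idea of bounding the
overlap matrix one row at a time.

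Write
\[
L=\log k,\qquad t=d/k,\qquad \sigma=e^{-t}.
\]
Asymptotic notation refers to $k\to\infty$ in expressions not involving $n$, and
otherwise to $n\to\infty$ with $d$ and $k$ fixed. We need the following estimates.

\begin{lemma}\label{lem:theta}
The function $d\mapsto\log\theta(d,k)$ is increasing and concave for $d\ge k$.
Uniformly for $t=L-\log L+O(1)$,
\begin{description}
\item[(a)] $k\sigma-O(L^2/k)\le-\log\theta(d,k)\le(1+O(k^{-1/3}))k\sigma$,
\item[(b)] $\log\theta(d+1,k)-\log\theta(d,k)=(1+O(k^{-1/6}))\sigma$,
\item[(c)] $\sigma t-o(\sigma)\le\log\theta(d,k-1)-\log\theta(d,k)
\le\sigma t+\sigma+o(\sigma)$.
\end{description}
Moreover $d_k=k(L-\log L)+O(k^{2/3})$ and $d_{k+1}-d_k\sim L$.
\end{lemma}

In particular, $t\sim L$ and $\sigma\sim L/k$ whenever $d_{k-2}\le d\le d_{k+1}$.

We work in the pairing model $\Pnd$ of Bollob\'as~\cite{Bo}, a uniformly random perfect
matching of $dn$ points that are arranged in $n$ cells of size $d$. Contracting the
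cells gives a multigraph. It is simple with probability bounded away from $0$, and is
then distributed as $\Gnd$, so statements that hold a.a.s.\ transfer to $\Gnd$. If
$X_m$ is the number of $m$-cycles, then $X_1,X_2,\ldots$ are asymptotically independent
Poisson variables with means $\lambda_m=(d-1)^m/(2m)$. See~\cite{Wo} for these facts.

\begin{prop}\label{prop:upper}
Let $k$ be sufficiently large.
\begin{description}
\item[(a)] If $d<d_k$, then a.a.s.\ $\tdom(\Gnd)<k$.
\item[(b)] If $d_{k-2}\le d\le d_k-3$, then a.a.s.\ $\dom(\Gnd)<k$.
\end{description}
\end{prop}

Given a colouring of the cells of a pairing, give a point the \emph{label} $(i,j)$ if
its cell has colour $i$ and its partner's cell has colour $j$. Fix integers
$n_i=n/k+O(1)$ with sum $n$. Fix also a symmetric integer matrix $N$ with even
diagonal, row sums $dn_i$, and entries $N_{ij}=dn/k^2+O(1)$. To obtain one, first set
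all off-diagonal entries to an even integer nearest to $dn/k^2$. The number of $i$ with
$dn_i$ odd is even, so pair these up and add $1$ to $N_{ij}$ and $N_{ji}$ for each pair
$\{i,j\}$. The row sums then determine the diagonal. Let $Y$ be the number of coupon
colourings of $\Pnd$ with $k$ colours in which exactly $N_{ij}$ points have label
$(i,j)$, for all $i,j$.

\begin{prop}\label{prop:moments}
Let $k$ be sufficiently large and $d_k\le d\le d_{k+1}$.
\begin{description}
\item[(a)] We have $\ex Y\ge n^{-O(1)}(k\theta(d,k))^n$. There are $\delta_m>-1$ with
$\sum_m\lambda_m\delta_m^2<\infty$ such that, for all fixed $p_1,\ldots,p_j\ge0$,
\begin{equation}\label{eq:joint}
\frac{\ex(Y[X_1]_{p_1}\cdots[X_j]_{p_j})}{\ex Y}\to
\prod_{m=1}^j\big(\lambda_m(1+\delta_m)\big)^{p_m}.
\end{equation}
\item[(b)] If \eqref{eq:slack} also holds, then
\begin{equation}\label{eq:second}
\frac{\ex Y^2}{(\ex Y)^2}\le\exp\Big(\sum_{m\ge1}\lambda_m\delta_m^2\Big)+o(1).
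\end{equation}
\end{description}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The small subgraph conditioning theorem (\cite[Theorem~4.1]{Wo}, see also~\cite{Ja})
concerns a variable $Y\ge0$ with $\ex Y>0$ and asymptotically independent Poisson
variables $X_m$ with means $\lambda_m$. It states that $Y>0$ a.a.s.\ if
\eqref{eq:joint} and \eqref{eq:second} hold with all $\delta_m>-1$ and
$\sum\lambda_m\delta_m^2<\infty$. Hence a.a.s.\ $\tdom(\Gnd)\ge k$ whenever
$d_k\le d\le d_{k+1}$ and \eqref{eq:slack} holds. By Lemma~\ref{lem:theta}(b),
condition \eqref{eq:slack} is automatic for $d>d_k$. When $d=d_k$ we can always use
$k-1$ colours instead. This gives all the lower bounds. The upper bounds follow from
Proposition~\ref{prop:upper} with $k+1$ colours, except for the bound on $\dom(\Gnd)$
in (b), where we use $k+2$ colours.
\end{proof}

Section~\ref{sec:first} contains the proofs of Proposition~\ref{prop:upper} and
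Lemma~\ref{lem:theta}. Sections~\ref{sec:joint} and~\ref{sec:second} prove
Proposition~\ref{prop:moments}, subject to an entropy inequality that is established in
Section~\ref{sec:entropy}.

\section{First moment: proof of Proposition~\ref{prop:upper}}\label{sec:first}

We set up the count for an arbitrary finite set of colours, since we shall later colour
with pairs. The \emph{type} of a cell is $(a;b_1,\ldots,b_d)$, where $a$ is its colour
and $(a,b_l)$ is the label of its $l$th point. A pairing is \emph{compatible} with a
labelling of the points if it joins points labelled $(a,b)$ only to points labelled
$(b,a)$.

For a distribution $\mu$ on types, let $\rho$ be the law of $a$, and let $\nu_a$ be the
conditional law of $(b_1,\ldots,b_d)$ given $a$. Let $r_a$ be the average of the $d$
marginals of $\nu_a$, and put $\omega(a,b)=\rho(a)r_a(b)$. We only consider $\mu$ for
which $\omega$ is symmetric, so that $\sum_a\rho(a)r_a=\rho$. Writing $H$ for entropy
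and $D(\cdot\|\cdot)$ for relative entropy, define
\[
\Phi(\mu)=H(\mu)-\frac d2H(\omega),\qquad
I=D(\omega\|\rho\otimes\rho)=\sum_a\rho(a)D(r_a\|\rho).
\]
Since $H(\omega)=2H(\rho)-I$ and $H(\nu_a)=dH(r_a)-D(\nu_a\|r_a^{\otimes d})$, we have
\begin{equation}\label{eq:Phi}
\Phi(\mu)=H(\rho)-\frac d2I-\sum_a\rho(a)D(\nu_a\|r_a^{\otimes d}).
\end{equation}

At most $e^{nH(\mu)}$ assignments of types to cells have empirical distribution $\mu$.
Each has $M_{ab}=dn\,\omega(a,b)$ points labelled $(a,b)$. There is no compatible
pairing unless $M$ is symmetric with even diagonal, and in that case the probability of
compatibility is
\begin{equation}\label{eq:w}
w(M)=\frac{\prod_{a<b}M_{ab}!\prod_a(M_{aa}-1)!!}{(dn-1)!!}
=\exp\Big(-\frac{dn}2H(\omega)+O(\log n)\Big).
\end{equation}
So the expected number of colourings with type distribution $\mu$ is at most
$n^{O(1)}e^{n\Phi(\mu)}$. There are $n^{O(1)}$ choices of $\mu$. It therefore suffices
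to bound $\Phi$ above by a negative constant.

We use two simple facts. First, $D(\nu\|\pi)\ge-\log\pi(A)$ whenever $\nu$ is supported
on $A$. Second, $m$ independent samples from any distribution on $k$ colours contain
all the colours with probability at most $\theta(m,k)$. Indeed, given which samples
fall in two specified colours, both of these appear with the greatest probability when
their masses are equal.

For coupon colourings, these facts and \eqref{eq:Phi} give
$\Phi(\mu)\le\log(k\theta(d,k))$. For $k\ge3$ we cannot have $k\theta(d,k)=1$, since
$k-1$ divides $k!$ but not $k^d$. So the bound is negative when $d<d_k$, proving (a).

For (b), the sequence $b_1,\ldots,b_d$ need only contain the colours other than $a$.
Let $W=|\{l:b_l=a\}|$, let $h(m)=\log\theta(m,k-1)$, and put $\Delta=h(d+1)-h(d)$. By
Lemma~\ref{lem:theta}(b), $\Delta t=\sigma t+o(\sigma)$. Condition on the set
$\{l:b_l=a\}$. The chain rule, the two facts above and the concavity of $h$ give
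\[
-\sum_a\rho(a)D(\nu_a\|r_a^{\otimes d})\le\ex_\mu h(d-W)\le h(d)-\Delta\,\ex_\mu W .
\]
Write $\ex_\mu W=t(1-y)$, so that $\omega$ gives the diagonal mass $(1-y)/k$. The
measure $\rho\otimes\rho$ gives the diagonal mass at least $1/k$. For
$0\le p'\le p$, the relative entropy of Bernoulli$(p')$ from Bernoulli$(p)$ is
increasing in $p$ and satisfies
\begin{equation}\label{eq:bern}
D(p'\|p)\ge (p-p')^2/(2p).
\end{equation}
Thus $I\ge y^2/(2k)$ if $y>0$. Whatever the sign of $y$, it follows that
$\Delta ty-dI/2\le t\Delta^2=o(\sigma)$. Lemma~\ref{lem:theta}(c) now yields
\[
\Phi(\mu)\le L+h(d)-\sigma t+o(\sigma)\le\log(k\theta(d,k))+\sigma+o(\sigma).
\]
Since $d\le d_k-3$, Lemma~\ref{lem:theta}(b) gives
$\log(k\theta(d,k))\le-(2-o(1))\sigma$. This proves (b).\qed

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
As a function of $d$, $\theta(d,k)$ is the distribution function of the coupon
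collector's time. That time is a sum of independent geometric variables, so its
distribution function is log-concave.

(a) We have $\theta(m+1,k)-\theta(m,k)=(1-1/k)^m\theta(m,k-1)$ and
$\theta(m,k-1)\ge\theta(m,k)$. Therefore
\[
-\log\theta(d,k)\ge\sum_{m\ge d}\log\big(1+(1-1/k)^m\big)=k\sigma-O(L^2/k).
\]
For the upper bound, take a Poisson number of samples with mean $d'=d-k^{2/3}$. They
contain all the colours with probability $(1-e^{-d'/k})^k=k^{-O(1)}$, and their number
exceeds $d$ with probability at most $\exp(-k^{1/4})$. So
\begin{equation}\label{eq:poisson}
\theta(d,k)\ge(1-e^{-d'/k})^k-\exp(-k^{1/4}),
\end{equation}
and $e^{-d'/k}=(1+O(k^{-1/3}))\sigma$.

(b) By concavity, the increment lies between the average increments over $[d,d+r]$ and
$[d-r,d]$, where $r=\lceil k^{5/6}\rceil$. By (a), both averages are
$(1+O(k^{-1/6}))\sigma$.

(c) Let $W\sim\Bin(d,1/k)$, and define $h$ and $\Delta$ as above, with $h(m)=-\infty$
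for $m<k-1$. Then
\[
\frac{\theta(d,k)}{\theta(d,k-1)}=\ex\big[e^{h(d-W)-h(d)};\,W\ge1\big].
\]
By concavity this is at most $\ex e^{-\Delta W}\le\exp(-\sigma t+o(\sigma))$. For
$W\le L^2$, part (b) gives $h(d-W)-h(d)\ge-(1+O(k^{-1/6}))\sigma W$. Also
$\pr(W=0)\le\sigma$ and $\pr(W>L^2)=o(\sigma)$. So the ratio is at least
$1-\sigma t-\sigma-o(\sigma)$.

The estimate for $d_k$ follows from (a). At $d=d_{k-1}$ we have
$\log((k-1)\theta(d,k-1))=O(\sigma)$ by (b), and hence
$\log(k\theta(d,k))\sim-\sigma L$ by (c). Another use of (b) gives $d_k-d_{k-1}\sim L$.
\end{proof}

\section{Joint moments: proof of Proposition~\ref{prop:moments}(a)}\label{sec:joint}

Here and in the next section we use the local limit theorem in the following form
\cite{Ri}. Let $\Xi$ be the sum of $n$ independent copies of a finitely supported
integer vector $\xi$. Let $\Gamma$ be the lattice generated by the differences of the
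values of $\xi$, and fix one such value $\xi_0$. Then, uniformly for
$y\in n\xi_0+\Gamma$ with $\|y-\ex\Xi\|\le\sqrt n\log^2n$, the probability $\pr(\Xi=y)$
is asymptotic to the covolume of $\Gamma$ times the density at $y$ of the Gaussian with
the mean and covariance of $\Xi$. Densities are taken in the affine span of
$n\xi_0+\Gamma$.

Call a type $(i;j_1,\ldots,j_d)$ \emph{good} if $\{j_1,\ldots,j_d\}=[k]$. There are
$k^{d+1}\theta(d,k)$ good types. Let $\cA$ be the set of all labellings of the $dn$
points with label counts $N$. Let $\cA^*\subseteq\cA$ consist of those that arise from
giving each cell a good type. Then $Y$ is the number of members of $\cA^*$ compatible
with the pairing, and $\ex Y=|\cA^*|\,w(N)$.

Let $\xi$ be the vector of label counts of a uniformly random good type. Since $d>k$,
for any $j$ and $j'$ there is a good type that stays good when one entry $j$ is changed
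to $j'$. So $\Gamma$ consists of the integer $k\times k$ matrices with total sum $0$ and
all row sums divisible by $d$. It has index $d^{k-1}$ in the lattice of integer
matrices with total sum $0$. Thus $N\in n\xi_0+\Gamma$, and $\pr(\Xi=N)\ge n^{-O(1)}$.
With \eqref{eq:w}, this gives the bound on $\ex Y$. Together with Chernoff's
inequality, it also shows that in all but a proportion $o(1)$ of the members of
$\cA^*$, the frequencies of the good types are asymptotically equal.

Let $\hat K(\alpha,\beta)$ be the probability that the second point of a random good
type has label $\beta$, given that the first has label $\alpha$. Since
$\pr(j_1=j_2)=\theta(d-1,k)/(k\theta(d,k))$, symmetry gives
\[
\hat K\big((i,j),(i',j')\big)=1_{i=i'}\Big(\frac{1-\kappa}k+\kappa1_{j=j'}\Big),\qquad
\kappa=-\frac1{k-1}\Big(1-\frac{\theta(d-1,k)}{\theta(d,k)}\Big).
\]
By Lemma~\ref{lem:theta}(b), $(d-1)|\kappa|=O(L^2/k)<1$.

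Let $V$ be the space of real functions on $[k]^2$ with sum $0$, and let $K$ be the
restriction of $\hat K$ to $V$. Let $R$ be the operator induced by the reversal
$(i,j)\mapsto(j,i)$, and put $T=RK$ on $V$. Split $V$ into the functions of $i$, the
functions of $j$, and their orthogonal complement. On these three spaces $K$ acts as
$1$, $\kappa$ and $\kappa$, while $R$ swaps the first two and preserves the third. So
the eigenvalues of $T^2$ are $\kappa$ and $\kappa^2$. Define
\[
\delta_m=\tr T^m=\tr(R\hat K)^m-1 .
\]
Then $|\delta_m|\le k^2|\kappa|^{m/2}$, so $\sum\lambda_m\delta_m^2<\infty$. The matrix
$R\hat K$ is nonnegative and has a positive diagonal entry at the label $(1,1)$, so
$\delta_m>-1$.

The left side of \eqref{eq:joint} is the expectation of
$[X_1]_{p_1}\cdots[X_j]_{p_j}$ when we choose first a uniform member of $\cA^*$ and then
a uniform compatible pairing. Fix the labelling. Any $r=O(1)$ disjoint compatible pairs
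are all present with probability asymptotic to $(k^2/dn)^r$. So the conditional
expectation is $O(1)$ uniformly, and we may assume that the type frequencies are
asymptotically equal.

A rooted oriented $m$-cycle enters its $l$th cell at a point with some label $\alpha_l$
and leaves at a point with some label $\beta_l$, where $\alpha_{l+1}$ is the reversal of
$\beta_l$. There are $(nd(d-1)/k^2)(\hat K(\alpha_l,\beta_l)+o(1))$ choices for this
cell and these two points. Summing over the labels and dividing by $2m$, we find that
the expected number of $m$-cycles tends to $\lambda_m\tr(R\hat K)^m$. For tuples of
disjoint cycles the count factorises. A union of distinct cycles that are not disjoint
has more edges than vertices, so such tuples contribute $O(1/n)$. This proves
\eqref{eq:joint}.\qed

\section{Second moment: proof of Proposition~\ref{prop:moments}(b)}\label{sec:second}

A pair of colourings is a single colouring with colour set $[k]^2$. A point with labels
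$\alpha=(i,j)$ and $\beta=(i',j')$ in the two colourings then has label $(a,b)$, where
$a=(i,i')$ and $b=(j,j')$. We use both descriptions. The \emph{overlap} $M$ of two
labellings records the number of points with each pair $(\alpha,\beta)$. For two members
of $\cA$, both margins of $M$ equal $N$, so we may write
\[
M=\frac{N\otimes N}{dn}+\frac{\sqrt{dn}}{k^2}\,Z,\qquad Z\in V\otimes V .
\]

Regard $[k]^2$ as a grid, whose rows and columns are its $2k$ \emph{lines}. A
distribution on the grid is \emph{balanced} if every line has mass $1/k$. Let
$\mathcal M$ be the polytope of distributions $\mu$ on types $(a;b_1,\ldots,b_d)$ such
that $b_1,\ldots,b_d$ always meet every line, $\omega$ is symmetric, and $\rho$ is
balanced. Let $u$ be the uniform distribution on the grid. The next result is proved in
Section~\ref{sec:entropy}.

\begin{prop}\label{prop:entropy}
Under the hypotheses of Proposition~\ref{prop:moments}(b), there is $c=c(d,k)>0$ such
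that every $\mu\in\mathcal M$ satisfies
\[
\Phi(\mu)\le2\log(k\theta(d,k))-c\,\|\omega-u\otimes u\|^2 .
\]
\end{prop}

The type distribution of a pair counted by $Y^2$ satisfies the linear constraints of
$\mathcal M$ up to $O(1/n)$. By Hoffman's error bound~\cite{Ho} it lies within $O(1/n)$
of $\mathcal M$, and a perturbation of this size changes $\Phi$ by $O(n^{-1}\log n)$.
So the pairs with $\|Z\|>\log n$ contribute at most
\[
n^{O(1)}(k\theta(d,k))^{2n}e^{-\Omega(\log^2n)}=o\big((\ex Y)^2\big)
\]
to $\ex Y^2$. From now on we assume $\|Z\|\le\log n$.

Let $p_0$ and $p_*$ be the laws of the overlap of two independent uniform members of
$\cA$ and of $\cA^*$, respectively. Every pairing is compatible with the same number
$|\cA|w(N)$ of members of $\cA$. Let $p_1$ be the law of the overlap of two independent
uniform labellings among these; it does not depend on the pairing. Double counting gives
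$w(N)^2p_1(M)=w(M)p_0(M)$, and hence
\begin{equation}\label{eq:ratio}
\frac{\ex Y^2}{(\ex Y)^2}=\sum_Mp_1(M)\frac{p_*(M)}{p_0(M)} .
\end{equation}

We first estimate $p_*/p_0$. Give each cell two independent uniform good types, and let
$\Xi_2$ be the overlap. Then $p_*(M)=\pr(\Xi_2=M)/\pr(\Xi=N)^2$. The same formula gives
$p_0$ if all points instead receive independent uniform labels. In that case the
lattices consist of all integer arrays with sum $0$, and the covariances on such arrays
are $dn/k^2$ and $dn/k^4$ times the identity. With good types, these covariances are
multiplied by $\mathrm{Id}+(d-1)K$ and $\mathrm{Id}+(d-1)\hat K\otimes\hat K$. The
second operator is the orthogonal sum of two copies of the first and of
\[
\Sigma=\mathrm{Id}+(d-1)K\otimes K\quad\text{on }V\otimes V .
\]
All of these are positive definite, since $(d-1)|\kappa|<1$.

Call $\sum_bM_{ab}$, for $a\in[k]^2$, the \emph{block sums} of $M$. As in
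Section~\ref{sec:joint}, the lattice for $\Xi_2$ consists of the integer arrays with
sum $0$ and all block sums divisible by $d$. It has index $d^{k^2-1}$. Apply the local
limit theorem to all four probabilities. The determinants of $\mathrm{Id}+(d-1)K$
cancel, and the indices contribute $d^{k^2-1-2(k-1)}$. So $p_*(M)=0$ unless all block
sums are divisible by $d$, and in that case, uniformly,
\begin{equation}\label{eq:pstar}
\frac{p_*(M)}{p_0(M)}\sim d^{(k-1)^2}\Psi(Z),\qquad
\Psi(Z)=\frac{\exp\big(-\frac12\langle Z,(\Sigma^{-1}-\mathrm{Id})Z\rangle\big)}
{\sqrt{\det\Sigma}} .
\end{equation}

Next consider $p_1$. For $x=(\alpha,\beta)$, let $\bar x$ be obtained by reversing both
labels. Let $\Gamma_1$ be the lattice of integer arrays $v$ with zero margins such that
$v_x=v_{\bar x}$ for all $x$, and $v_x$ is even when $x=\bar x$. It spans the range $E$
of the projection $\Pi=\frac12(\mathrm{Id}+R\otimes R)$ of $V\otimes V$. The law $p_1$
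is supported on the nonnegative members of a coset of $\Gamma_1$, where it is
proportional to
\[
\prod_{\{x,\bar x\}:\,x\ne\bar x}\frac{2^{M_x}}{M_x!}\prod_{x=\bar x}\frac1{(M_x/2)!}.
\]
By Stirling's formula, $p_1(M)\sim c_n\exp(-\|Z\|^2/4)$ uniformly, for some $c_n$ that
does not depend on $M$. Since $p_1$ has total mass $1$, we may bound $c_n$ above by
$1+o(1)$ times the reciprocal of the sum of these exponentials.

The block sums of a member of $\Gamma_1$ form a $k\times k$ integer matrix with zero
row and column sums, and every such matrix occurs. To see this, put
$x_{rs}=((i_r,1),(i'_s,1))$ in the $(\alpha,\beta)$ description, and consider
\[
\sum_{r,s\in\{1,2\}}(-1)^{r+s}(1_{x_{rs}}+1_{\bar x_{rs}})\in\Gamma_1 .
\]
Its block sums form the alternating matrix on $\{i_1,i_2\}\times\{i_1',i_2'\}$, and
these matrices generate all the others. So the divisibility condition selects at most
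one coset of a sublattice of $\Gamma_1$ of index $d^{(k-1)^2}$. In the Riemann sum
\eqref{eq:ratio}, this index cancels the power of $d$ in \eqref{eq:pstar}. Therefore
\begin{equation}\label{eq:gauss}
\frac{\ex Y^2}{(\ex Y)^2}\le
\frac{\int_E\Psi(Z)e^{-\|Z\|^2/4}\,dZ}{\int_Ee^{-\|Z\|^2/4}\,dZ}+o(1),
\end{equation}
provided that the quadratic form of $2\Sigma^{-1}-\mathrm{Id}$ is positive definite on
$E$.

To check this proviso and evaluate the integral, put
$\Sigma_s=\mathrm{Id}+s(d-1)K\otimes K$ for $0\le s\le1$. The determinant of the form of
$2\Sigma_s^{-1}-\mathrm{Id}$ on $E$ is
\[
\det\big(\mathrm{Id}+2\Pi(\Sigma_s^{-1}-\mathrm{Id})\big)
=\frac{\det\big(\Sigma_s+2\Pi(\mathrm{Id}-\Sigma_s)\big)}{\det\Sigma_s}
=\frac{\det\big(\mathrm{Id}-s(d-1)T\otimes T\big)}{\det\Sigma_s}.
\]
It never vanishes, since $(d-1)T\otimes T$ has spectral radius less than $1$. The form
is positive definite at $s=0$, and hence also at $s=1$. The ratio of integrals in
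\eqref{eq:gauss} is thus
\[
\det\big(\mathrm{Id}-(d-1)T\otimes T\big)^{-1/2}
=\exp\Big(\sum_{m\ge1}\frac{(d-1)^m}{2m}(\tr T^m)^2\Big)
=\exp\Big(\sum_{m\ge1}\lambda_m\delta_m^2\Big),
\]
as required. (Determinant identities of this kind also appear in~\cite{GSV,CW}.)\qed

\section{Entropy inequality: proof of Proposition~\ref{prop:entropy}}\label{sec:entropy}

In this section $n$ plays no part, and $C,c_1,c_2$ and all implied constants are
absolute. Recall that $t\sim L$ and $\sigma\sim L/k$.

Let $q$ be a distribution on the grid. For a set $\cS$ of lines, let $U(\cS)$ be their
union. Let $f_\cS(m)$ be the probability that $\cS$ is exactly the set of lines missed
by $m$ independent samples from $q$. Put
\[
f=f_\emptyset(d),\qquad F(q)=\log f .
\]
Note that $F(u)=2\log\theta(d,k)$. For balanced $\rho$ define
\[
G(\rho)=F(\rho)-F(u),\qquad \cD(\rho)=D(\rho\|u)=2L-H(\rho).
\]
The first lemma below lets us ignore correlations between a vertex and its neighbours.
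The second solves the problem that remains.

\begin{lemma}\label{lem:tangent}
Let $\rho$ be balanced, and let $q\ge\rho/3$ be a distribution with the same support.
Then
\[
F(q)\le F(\rho)+\langle\nabla F(\rho),q-\rho\rangle+\frac d8D(q\|\rho).
\]
\end{lemma}

\begin{lemma}\label{lem:overlap}
If \eqref{eq:slack} holds, then $G(\rho)<\cD(\rho)$ for every balanced $\rho\ne u$.
Moreover $G\le\cD/2$ in a neighbourhood of $u$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
For $\rho(a)>0$, put $q_a=(2r_a+\rho)/3$. By convexity,
$D(r_a\|q_a)\le\frac13D(r_a\|\rho)$ and $D(q_a\|\rho)\le\frac23D(r_a\|\rho)$. Since
$\nu_a$ is supported on sequences that meet every line,
\[
D(\nu_a\|r_a^{\otimes d})=D(\nu_a\|q_a^{\otimes d})-dD(r_a\|q_a)
\ge-F(q_a)-\frac d3D(r_a\|\rho).
\]
Insert this in \eqref{eq:Phi} and apply Lemma~\ref{lem:tangent}. The linear terms
cancel because $\sum_a\rho(a)q_a=\rho$. We obtain
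\[
\Phi(\mu)\le H(\rho)+F(\rho)-\frac d{12}I
=2\log(k\theta(d,k))-\big(\cD(\rho)-G(\rho)\big)-\frac d{12}I .
\]
By Lemma~\ref{lem:overlap} and compactness, $\cD(\rho)-G(\rho)$ is at least a positive
multiple of $\|\rho-u\|^2$. By Pinsker's inequality,
$I\ge\frac12\|\omega-\rho\otimes\rho\|_1^2$. The proposition follows.
\end{proof}

To prove the two lemmas we differentiate $f$. Let $\eta$ be a signed measure on the
grid with total mass $0$, and let primes denote derivatives in the direction $\eta$.
Since $f$ is multilinear in the laws of the $d$ samples,
\begin{align}
f'&=d\sum_b\eta_b\sum_{\cS}f_\cS(d-1)\,1\{b\text{ lies on every line of }\cS\},
\label{eq:f1}\\
f''&=d(d-1)\sum_\cS f_\cS(d-2)J(\cS),\label{eq:f2}
\end{align}
where $J(\cS)$ is the sum of $\eta_b\eta_{b'}$ over the ordered pairs $(b,b')$ that meet
every line of $\cS$. Note that $J(\emptyset)=0$, that $J(\cS)=0$ if $\cS$ has more than
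two rows or more than two columns, and that $F''\le f''/f$. The following estimates are
proved at the end of the section.

\begin{lemma}\label{lem:miss}
\begin{description}
\item[(a)] Suppose that every line has $q$-mass between $1/(3k)$ and $50/k$. If
$|\cS|\le4$ and $d-2\le m\le d$, then $f_\cS(m)\le Ce^{-dq(U(\cS))}f$.
\item[(b)] If $q$ is balanced and $\cS$ consists of a row and a column, then
\[
f_\cS(d-1)\le(1+O(L^2/k))\,e^{-dq(U(\cS))}f .
\]
\item[(c)] If $q$ is balanced, $\Lambda$ is a column, and the largest mass of a point
of $\Lambda$ is $(1-z)/k$, then $f_{\{\Lambda\}}(d)\ge c_1\sigma\min\{1,tz\}f$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Put $\eta=q-\rho$ and $D=D(q\|\rho)$. Suppose first that $D\ge100/k$. With a Poisson
number of samples of mean $d'=d-k^{2/3}$, Harris's inequality~\cite{Ha} shows that all
lines are met with probability at least $(1-e^{-d'/k})^{2k}$. As in
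\eqref{eq:poisson}, this gives $F(\rho)\ge-3L$. The terms of \eqref{eq:f1} with
$\cS=\emptyset$ sum to $0$, so Lemma~\ref{lem:miss}(a) gives
\[
|\langle\nabla F(\rho),\eta\rangle|=O(d\sigma\|\eta\|_1)=O(L^2\sqrt D).
\]
Both this quantity and $3L$ are at most $dD/16$. Since $F(q)\le0$, the claim follows.

Now suppose that $D<100/k$. The numbers $y=kq(\Lambda)$, as $\Lambda$ runs over the
rows, satisfy $\sum(y\log y-y+1)\le kD<100$, and likewise for the columns. So every
line has mass at most $50/k$, and only $O(1)$ lines have mass below $0.9/k$. The same is
true of $q_s=\rho+s\eta$ for $0\le s\le1$. We bound $F''$ at $q_s$.

Let $\cS\ne\emptyset$ and $U=U(\cS)$. If $(b,b')$ meets every line of $\cS$ and
$b\notin U$, then $b'$ does so alone. Also $\sum_{b\notin U}\eta_b=-\eta(U)$. Hence
$|J(\cS)|\le3\sum|\eta_b||\eta_{b'}|$, where the sum is over the pairs in $U\times U$
that meet every line of $\cS$. A given pair occurs for at most $15$ sets $\cS$, and
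each of these contains a line $\Lambda\ni b$ and a line $\Lambda'\ni b'$, possibly
equal. Put $y_\Lambda=\sum_{b\in\Lambda}|\eta_b|$. Then \eqref{eq:f2} and
Lemma~\ref{lem:miss}(a) give
\[
F''\le Cd^2\sum_{\Lambda,\Lambda'}y_\Lambda y_{\Lambda'}\,
e^{-dq_s(\Lambda\cup\Lambda')} .
\]

Fix $\Lambda$. All but $O(1)$ lines $\Lambda'$ have $q_s(\Lambda')\ge0.9/k$ and
$q_s(\Lambda\cap\Lambda')\le0.1/k$, and therefore
$q_s(\Lambda\cup\Lambda')\ge17/(15k)$. So the symmetric matrix
$(e^{-dq_s(\Lambda\cup\Lambda')})$ has row sums at most
$2ke^{-17t/15}+O(e^{-t/3})\le k^{-1/10}$. By Cauchy--Schwarz,
$\sum_\Lambda y_\Lambda^2\le(100/k)\sum_b\eta_b^2/q_s(b)$. Consequently
\[
\frac{\partial^2}{\partial s^2}F(q_s)\le o(d)\sum_b\frac{\eta_b^2}{q_s(b)}
=o(d)\,\frac{\partial^2}{\partial s^2}D(q_s\|\rho).
\]
The function $D(q_s\|\rho)$ and its derivative vanish at $s=0$. Integrating twice
completes the proof.
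\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $x=k\rho$, a doubly stochastic matrix. Put $\eta=\rho-u$ and $q_s=u+s\eta$. Every
$q_s$ is balanced, and $\eta(\Lambda)=0$ for every line $\Lambda$. So the only terms of
\eqref{eq:f1} that survive are those in which $\cS$ consists of both lines through $b$.
In particular, $F'=0$ at $u$ by symmetry.

\medskip\noindent\emph{Step 1: all entries of $x$ are at most $1/5$.}
Call $b$ a \emph{crossing} of $\cS$ if both its lines are in $\cS$. By
inclusion--exclusion, $J(\cS)=\sum_{\cT\subseteq\cS}(-1)^{|\cT|}\eta(U(\cT))^2$. Here
$-\eta(U(\cT))$ is the sum of $\eta_b$ over the crossings of $\cT$. So $|J(\cS)|$ is at
most $C$ times the sum of $\eta_b^2$ over the crossings of $\cS$. The sets that matter
have at most four crossings, so $q_s(U(\cS))\ge(|\cS|-4/5)/k$. A set with a given
crossing has at most one further row and one further column. Hence, at $q_s$,
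\[
F''\le Cd^2e^{-6t/5}(1+k\sigma)^2\sum_b\eta_b^2=k^{4/5+o(1)}\sum_b\eta_b^2
\le\frac12\sum_b\frac{\eta_b^2}{q_s(b)} .
\]
Integrating twice gives $G(\rho)\le\cD(\rho)/2$. From now on we assume that some entry
of $x$ exceeds $1/5$.

\medskip\noindent\emph{Step 2: a bound for each row.}
Discard the terms of \eqref{eq:f1} with $\eta_b<0$ and use Lemma~\ref{lem:miss}(b). The
two lines through $b$ have a union of mass $2/k-q_s(b)$. Integrating over $s$, we get
\[
G(\rho)\le(1+O(L^2/k))\,\sigma^2\sum_b\big(e^{tx_b}-e^{t/k}\big)_+ .
\]
Since $-\log\theta(d,k)<L$, Lemma~\ref{lem:theta}(a) gives $k\sigma\le L+O(L^2/k)$. So
for some $L'=L+O(L^3/k)$ we have
\[
kG(\rho)\le\sum_j\gamma_j,\qquad
\gamma_j=L'\sigma\sum_{j'}\big(e^{tx_{jj'}}-e^{t/k}\big)_+ .
\]
On the other side,
\[
k\cD(\rho)=\sum_jD_j,\qquad D_j=L-H(x_{j\cdot})=\sum_{j'}\psi(x_{jj'}),
\]
where $\psi(y)=y\log(ky)-y+1/k\ge0$.

An entry $y\le1/t$ contributes $O(L^3/k)(y-1/k)_+$ to $\gamma_j$. An entry
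$y\in(1/t,1-1/t]$ contributes at most $L'e^{-t(1-y)}$, whereas $\psi(y)\ge(1-o(1))yL$.
The function $e^{-t(1-y)}/y$ is log-convex, so on this interval it is at most
$e^{-1}+o(1)$, by its values at the ends. Such an entry therefore contributes at most
$\psi(y)/2$.

Call a line \emph{peaked} if it has an entry of $x$ greater than $1-1/t$, and
\emph{spread} otherwise. For a spread row, Pinsker's inequality gives
\begin{equation}\label{eq:spread}
\gamma_j\le\tfrac12D_j+O(L^3/k)\sqrt{D_j}\le\tfrac23D_j+O(L^6/k^2).
\end{equation}
A distribution on $[k]$ with largest mass $1-z$ has entropy at most
\begin{equation}\label{eq:ent}
z\log(ek/z)\le Bz+ke^{-B}\qquad\text{for every }B>0 .
\end{equation}
For a peaked row with largest entry $1-z_j$, we have
$\gamma_j\le L'e^{-tz_j}+O(L^3/k)\le L-Ltz_j/2+O(L^3/k)$. Taking $B=Lt/4$ in
\eqref{eq:ent}, we deduce
\begin{equation}\label{eq:peaked}
\gamma_j\le D_j-Ltz_j/4+O(L^3/k).
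\end{equation}

\medskip\noindent\emph{Step 3: summing over the rows.}
Suppose there are $k_1$ peaked rows and $k_2=k-k_1$ spread rows, and let $\zeta$ be the
sum of $z_j$ over the peaked rows. The large entries match the peaked rows with the
peaked columns. By \eqref{eq:spread} and \eqref{eq:peaked},
\begin{equation}\label{eq:sum}
k(G-\cD)\le-\frac13\sum_{j\text{ spread}}D_j-\frac{Lt\zeta}4
+O\Big(\frac{k_1L^3+L^6}k\Big).
\end{equation}
If $k_1=0$, this is negative, since an entry greater than $1/5$ makes some $D_j\ge1$.
It is also negative if $\zeta\ge L^2$.

Suppose that $k_1\ge1$ and $k_2\ge L^4$. We claim that the first two terms on the right
of \eqref{eq:sum} total at most $-k_1k_2/(24k)$. This is clear if
$\zeta\ge k_1k_2/(2k)$. Otherwise, the average of the spread rows gives the peaked
columns mass at most $\zeta/k_2<k_1/(2k)$, while the uniform distribution gives them
$k_1/k$. Convexity and \eqref{eq:bern} then show that
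$\sum_{j\text{ spread}}D_j\ge k_1k_2/(8k)$, which proves the claim. Since $k_2\ge L^4$
and $k_1k_2/k\ge1/2$, the right side of \eqref{eq:sum} is again negative.

\medskip\noindent\emph{Step 4: $k_2<L^4$ and $\zeta<L^2$.}
Now $x$ is close to a permutation matrix. The probability that $d$ samples from $\rho$
meet every row is $\theta(d,k)$. So, by Lemma~\ref{lem:miss}(c),
\[
\theta(d,k)\ge f+\sum_{\text{columns }\Lambda}f_{\{\Lambda\}}(d)
\ge f\cdot\big(1+c_1\sigma(k_2+t\zeta)\big).
\]
As $\sigma(k_2+t\zeta)=o(1)$, there is $c_2>0$ such that
\[
G(\rho)\le-\log\theta(d,k)-\frac{c_2L}k(k_2+t\zeta).
\]
The quantity $k(L-\cD(\rho))$ is the sum of the entropies of the columns of $x$. By
\eqref{eq:ent} with $B=c_2Lt/2$, the peaked columns contribute at most
$c_2Lt\zeta/2+k^2e^{-B}$. The spread columns have total mass at most $\zeta$ in the
peaked rows. So they contribute at most
$k_2\log(2k_2)+L\zeta\le c_2Lk_2+c_2Lt\zeta/2$. Altogether,
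\[
G(\rho)-\cD(\rho)\le-\log(k\theta(d,k))+ke^{-c_2Lt/2}.
\]
This is negative by \eqref{eq:slack}, with $c_0=c_2/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:miss}]
We begin with two observations that hold for any sampling distribution and any set of
\emph{required} lines.

Let $v(m)$ be the probability that all required lines are met by $m$ independent
samples together with an independent random set of extra points. Call a sample
\emph{essential} if it is the only point on some required line. By exchangeability,
\begin{equation}\label{eq:ess}
v(m-1)=\Big(1-\frac{\varepsilon(m)}m\Big)v(m),
\end{equation}
where $\varepsilon(m)$ is the expected number of essential samples given that all
required lines are met. Since $\varepsilon(m)\le2k$, we have
\begin{equation}\label{eq:stable}
v(m-r)\ge e^{-9r/t}\,v(m)\qquad\text{whenever }m-r\ge d/4 .
\end{equation}

Next take $m\in[d/2,d]$ samples and no extra points. Let $\Lambda$ be a line of mass
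$p\le2/k$, and let $N_\Lambda$ be the number of samples on it. For integers
$1\le r\le mp/2$ we claim that
\begin{equation}\label{eq:few}
\pr(N_\Lambda\le r\mid\text{all required lines are met})\le C\,\pr(\Bin(m,p)\le r).
\end{equation}
Indeed, let $v(r,m')$ be the probability that $r$ samples conditioned to lie on
$\Lambda$ and $m'$ conditioned to lie off it meet all required lines. This is
increasing in both arguments. The probability of the intersection of the two events in
\eqref{eq:few} is at most $\pr(\Bin(m,p)\le r)\,v(r,m)$. The probability of the
conditioning event is at least
$\pr(r\le\Bin(m,p)\le4mp)\,v(r,m-\lfloor4mp\rfloor)$. The first factor here is at least
$1/4$, and $4mp\le8t$, so \eqref{eq:stable} gives the claim.

Now write $U=U(\cS)$. Let $g(m)$ be the probability that $m$ samples from $q$,
conditioned to lie outside $U$, meet every line not in $\cS$. Let $W$ be the number of
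points of $U$ among $d$ samples from $q$. Then $g$ is increasing, and
\begin{equation}\label{eq:fg}
f_\cS(m)=(1-q(U))^mg(m),\qquad
f\ge\ex\big[g(d-W);\ \text{every line of $\cS$ is met}\big].
\end{equation}

(a) We have $\ex W\le200t$. With probability at least $1/2$, every line of $\cS$ is met
and $W\le800t$. So \eqref{eq:stable} and \eqref{eq:fg} give $g(d)\le Cf$, and the
result follows.

(b) We may assume $g(d)>0$. We improve the bound on $\varepsilon(m)$ for the function
$g$, in the range $d-k\le m\le d$. At most $2t$ lines outside $\cS$ have more than a
fraction $1/t$ of their mass in $U$. Every other line outside $\cS$ has conditional
mass $p\le2/k$ with $mp\ge t-2$. By \eqref{eq:few} with $r=1$, the conditional
probability that such a line contains just one sample is $O(t\sigma)$. Hence
$\varepsilon(m)\le2t+O(kt\sigma)=O(L^2)$. By \eqref{eq:ess},
\[
g(d-r)\ge(1-CL^2r/d)\,g(d)
\]
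for $r\le k$, and for $r>k$ the right side is negative. Since $\ex W\le2t$,
\eqref{eq:fg} gives $f\ge(1-2\sigma-2CL^2/k)\,g(d)$. Finally,
$(1-q(U))^{d-1}\le(1+O(1/k))e^{-dq(U)}$.

(c) Take $\cS=\{\Lambda\}$, and assume $z>0$. Since $(1-1/k)^d\ge\sigma/2$, it suffices
to show that $g(d)\ge\min\{1,tz\}f/C$. Take $d$ samples from $q$. Let $E_1$ be the event
that every row contains a sample outside $\Lambda$, and $E_2$ the event that every
column other than $\Lambda$ is met. Replacing the samples on $\Lambda$ by fresh samples
conditioned to lie off it shows that $g(d)\ge\pr(E_1\cap E_2)$.

Let $x_j/k$ be the mass of the point of $\Lambda$ in row $j$, and let $N_j$ be the
number of samples in row $j$. Generate each sample by choosing its row, then the column
it will occupy if it is not on $\Lambda$, and then an indicator of whether it is on
$\Lambda$. Given the first two choices for all samples, the indicators are independent,
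and $E_1$ and $E_2$ are both decreasing in them. Harris's inequality gives
\[
g(d)\ge\ex\Big[1_{E_2}\prod_j(1-x_j^{N_j})\Big]
\ge f\cdot\ex\Big[\prod_j(1-x_j^{N_j})\ \Big|\ \text{all lines are met}\Big].
\]
Let $j^*$ be a row with $x_{j^*}=1-z$. The other $x_j$ are at most $1/2$ and sum to
$z\le1$, so their factors have product at least $e^{-2}$. By \eqref{eq:few},
$N_{j^*}>t/2$ with conditional probability $1-o(1)$. In that case the remaining factor
is at least $1-e^{-tz/2}\ge\frac14\min\{1,tz\}$. This completes the proof.
\end{proof}

\end{document}
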